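\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\dualdel}{{{\mathbb D}\partial}}

\begin{document}

\title[Polygons and the dual boundary complex]{Polygons and the dual boundary complex of the $SL_2$ character variety of a punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix generic conjugacy classes in $SL_2(\cc)$ at $k$ punctures on the sphere.
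We give a short proof of Simpson's theorem that the resulting character variety
has a dual boundary complex of the homotopy type of $S^{2(k-3)-1}$.
Carrying an eigenvector around the punctures produces a polygon in $\cc^2$, and
this polygon determines the local system up to one affine parameter for each
degenerate side.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

When a smooth quasiprojective variety $X$ is completed by a simple normal
crossings divisor, the intersections of the components of that divisor are
recorded in a cell complex $\dualdel X$, the {\em dual boundary complex}. Its
homotopy type depends only on $X$. Katzarkov, Noll, Pandit and Simpson
conjectured that for a character variety it is a sphere \cite{KNPS}.

Let $S$ be a sphere with $k\geq 3$ punctures, and let $C_i\subset SL_2(\cc)$ be
the conjugacy class with eigenvalues $c_i,c_i^{-1}$, where $c_i\neq 0,1,-1$. Write
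$M={\rm M}_B(S;C_1,\ldots ,C_k)$ for the variety of local systems on $S$ with
monodromy in $C_i$ at the $i$-th puncture. Our purpose is to give an elementary
proof of the following theorem.

\begin{theorem}
\label{main}
If $C_1,\ldots ,C_k$ satisfy Kostov's genericity Condition \ref{Kgen}, then there
is a homotopy equivalence
$$
\dualdel {\rm M}_B(S;C_1,\ldots ,C_k)\sim S^{2(k-3)-1}.
$$
\end{theorem}

This contains Simpson's theorem \cite[Theorem 1.1]{Simpson}, whose hypothesis
consists of Condition \ref{Kgen} together with further conditions on partial
products of the eigenvalues. The form stated here is a case of a theorem of Su
\cite{Su}. What is new is the proof.

\subsection{Strategy of the proof}
Start with an eigenvector $v_0$ of the last monodromy matrix and apply the other
matrices in turn, $v_j=A_jv_{j-1}$. After $k-1$ steps we return to a fixed
multiple of $v_0$, so we have drawn a polygon in $\cc^2$ with $k-1$ sides.

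If $v_{j-1}$ and $v_j$ are linearly independent, they determine $A_j$: in this
basis it is the companion matrix of its characteristic polynomial. If they are
proportional, then $A_j$ is triangular with known diagonal and one free entry.
Hence $M$ is the union of an open set $M'$, which is just a space of polygons,
and of strata having a factor $\aaa^1$ (Proposition \ref{strata}). Deleting
such strata does not change the homotopy type of the dual boundary complex
(Lemma \ref{removal}). Finally, $M'$ is the complement of an explicit normal
crossings divisor in $(\pp^1)^{k-3}\times \pp^{k-3}$, whose dual complex is the
join of the boundaries of two simplices (Proposition \ref{sphere}).

Three results are quoted without proof: resolution of singularities, the
invariance of $\dualdel X$, and the standard fact that $M$ is a smooth free
quotient. These are also the results needed to give a meaning to the statement
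of the theorem.

\subsection{Relation with other work}
For $k=4$ the theorem can be read off from the cubic equation of Fricke and
Klein, and Komyo treated $k=5$ \cite{Komyo}. The idea of deleting subvarieties of
the form $\aaa^1\times Y$ is Simpson's. Lemma \ref{removal} is due to him
\cite[Section 2]{Simpson}, and we include a direct proof. To apply it, he cuts
$S$ into pairs of pants, glues moduli stacks, studies separately the loci where a
cutting circle has trace $\pm 2$ or a pair of pants is unstable, and constructs
Fenchel-Nielsen coordinates on what remains. Here all of those steps are replaced
by Lemma \ref{side} and Proposition \ref{strata}.

The closest work after Simpson's is that of Mellit \cite{Mellit} and Su \cite{Su},
who treat all ranks and genera. They fix an invariant flag at one puncture, and
use Bruhat decompositions and braid varieties to obtain a cell decomposition. Su
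shows that the cells are stably isomorphic to products of tori and affine spaces,
and controls their boundary complexes by a motivic argument. We share their first
step, the choice of an eigenline at one puncture. By following a vector in that
line we can solve for each matrix separately, so the strata come directly as
products and need no further decomposition into cells.

Another approach, due to Farajzadeh-Tehrani and Frohman \cite{FTF}, uses ideal
triangulations to filter the ring of trace functions. It gives compactifications
whose boundary is a union of toric varieties arranged along a sphere. Their
singularities are studied by Arg\"uz and Bousseau \cite{AB}. The full conjecture
of \cite{KNPS} also compares $\dualdel M$ with the sphere at infinity of the
Hitchin base. We do not address that comparison, for which see the recent work of
Huang and Su \cite{HS1} \cite{HS2}.

The objects we use are familiar from other settings. Transporting vectors attached
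to punctures is basic to the work of Fock and Goncharov \cite{FG}. Our polygon
spaces are the largest open positroid varieties in Grassmannians of two-planes
\cite{KLS}, and the compactification of the factor $Q$ in Section
\ref{sec-compact} is the simplest case of a brick manifold \cite{Escobar}. No
results from those theories are needed.

\section{Dual boundary complexes}
\label{sec-dualdel}

In this section, varieties are irreducible and quasiprojective over $\cc$. A
{\em good compactification} of a smooth variety $X$ is a smooth projective variety
$\overline{X}\supset X$ such that $D=\overline{X}-X$ is a simple normal crossings
divisor. Let $D_i$ be its components and put $D_I:=\bigcap_{i\in I}D_i$. The dual
complex $\dd(D)$ has one simplex of dimension $|I|-1$ for each connected component
of each $D_I$ with $I\neq\emptyset$. The face maps are given by the inclusions
$D_I\subset D_J$ for $J\subset I$.

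We use resolution of singularities in its embedded form \cite{Hironaka} \cite{BM}.

\begin{theorem}[Hironaka]
\label{resolution}
Let $X$ be a smooth variety and $Z\subsetneq X$ a smooth closed subvariety,
possibly empty. Then $X$ has a good compactification in which the closure
$\overline{Z}$ is smooth and transverse to all the $D_I$.
\end{theorem}

\begin{theorem}[Danilov \cite{Danilov}, see also \cite{Payne}]
\label{invariance}
Any two good compactifications of $X$ have homotopy equivalent dual complexes.
\end{theorem}

This homotopy type is $\dualdel X$. The product of good compactifications of $X$
and $Y$ is a good compactification of $X\times Y$. Its boundary components are the
$D_i\times\overline{Y}$ and the $\overline{X}\times F_j$, where $F=\overline{Y}-Y$,
and their intersections are the products $D_I\times F_J$. Its dual complex is
therefore a join, as observed in \cite{Payne}:
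\begin{equation}
\label{join}
\dualdel (X\times Y)\sim \dualdel X \ast \dualdel Y .
\end{equation}
As $\dualdel\aaa^1$ is a point, $\dualdel(\aaa^1\times Y)$ is a cone, hence
contractible.

\begin{lemma}[Simpson]
\label{removal}
Let $X$ be a smooth variety and $Z\subsetneq X$ a closed subvariety isomorphic to
$\aaa^1\times Y$, with $Y$ smooth. Then $\dualdel(X-Z)\sim\dualdel X$.
\end{lemma}
\begin{proof}
Take $\overline{X}$ as in Theorem \ref{resolution}. Then $\overline{Z}$ is a good
compactification of $Z$, so $K:=\dd(D\cap\overline{Z})$ is contractible.

Blow up $\overline{Z}$. Let $E$ be the inverse image of $\overline{Z}$, and $D'$
that of $D$. Near a point of $\overline{Z}$ there are coordinates in which
$\overline{Z}=\{x_1=\cdots =x_a=0\}$ and $D=\{x_{a+1}\cdots x_b=0\}$, and the
blow-up involves only the first $a$ of them. Thus $D'\cup E$ has simple normal
crossings, and it is the boundary of a good compactification of $X-Z$. Moreover,
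$D'_I$ is the blow-up of $D_I$ along the smooth nowhere dense subset
$D_I\cap\overline{Z}$, and $D'_I\cap E$ is a projective space bundle over
$D_I\cap\overline{Z}$. Neither operation changes the set of connected components.

It follows that $\dd(D'\cup E)$ is obtained from $\dd(D)$ by attaching the cone
over $K$, with apex $E$, along the natural map $K\rightarrow\dd(D)$. The cone over
a contractible complex deformation retracts onto its base, so $\dd(D'\cup E)$
deformation retracts onto $\dd(D)$.
\end{proof}

\section{The character variety}
\label{sec-character}

Since $c_i\neq c_i^{-1}$, the class $C_i$ consists of all the matrices of
determinant $1$ and trace $c_i+c_i^{-1}$. Put
$$
R:=\{(A_1,\ldots ,A_k)\in C_1\times\cdots\times C_k \; : \; A_k\cdots A_1=1\}.
$$
The character variety $M$ is the affine quotient of $R$ by the conjugation action
of $PGL_2$. Writing the product in the opposite order gives an isomorphic variety,
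because inversion preserves each $C_i$. From now on we assume:

\begin{condition}
\label{Kgen}
None of the $2^k$ products $c_1^{\pm 1}\cdots c_k^{\pm 1}$ equals $1$.
\end{condition}

The following is the rank two, genus zero case of \cite[Theorem 2.1.5]{HLRV}.

\begin{proposition}
\label{smooth}
Under Condition \ref{Kgen}, the map $R\rightarrow M$ is a principal
$PGL_2$-bundle, and $M$ is smooth with all components of dimension $2(k-3)$.
\end{proposition}

Let $\widetilde{R}$ be the space of points of $R$ together with a nonzero vector
$v_0\in\cc^2$ such that $A_kv_0=c_kv_0$. An element $g\in GL_2$ acts by
$A_i\mapsto gA_ig^{-1}$ and $v_0\mapsto gv_0$. The vector $v_0$ is unique up to a
scalar, so $\widetilde{R}\rightarrow R$ is a principal bundle under the center of
$GL_2$. Therefore $\widetilde{R}\rightarrow M$ is a principal $GL_2$-bundle.

Set $n:=k-1$, and define $v_j:=A_jv_{j-1}$ for $1\leq j\leq n$. Then
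$A_kv_n=v_0$, that is, $v_0=c_kv_n$. This identifies $\widetilde{R}$ with the
space of nonzero vectors $v_0,\ldots ,v_n$ and matrices $A_1,\ldots ,A_n$ such that
\begin{equation}
\label{walk}
v_0=c_kv_n, \qquad A_j\in C_j, \qquad A_jv_{j-1}=v_j \qquad (1\leq j\leq n).
\end{equation}
Indeed, given \eqref{walk}, the matrix $A_k:=(A_n\cdots A_1)^{-1}$ has
determinant $1$ and satisfies $A_kv_0=c_kA_kv_n=c_kv_0$, so it belongs to $C_k$.

\section{Polygons}
\label{sec-polygons}

Once the vectors are fixed, each equation in \eqref{walk} involves at most one
matrix. We solve these equations one at a time.

\begin{lemma}
\label{side}
Fix nonzero vectors $v_{j-1},v_j\in\cc^2$, and consider the matrices $A\in C_j$
such that $Av_{j-1}=v_j$.
\begin{enumerate}
\item If $v_{j-1},v_j$ are independent, there is exactly one. In the basis
$(v_{j-1},v_j)$ it is
$$
\begin{pmatrix} 0 & -1\\ 1 & c_j+c_j^{-1}\end{pmatrix}.
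$$
\item If $v_j=\lambda v_{j-1}$, there are none unless $\lambda=c_j^{\pm 1}$. In
that case, in any basis of the form $(v_{j-1},w)$, they are the matrices
$$
\begin{pmatrix} \lambda & s\\ 0 & \lambda^{-1}\end{pmatrix},
\qquad s\in\aaa^1 .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the equation $Av_{j-1}=v_j$ prescribes the first column. It remains
to impose determinant $1$ and trace $c_j+c_j^{-1}$.
\end{proof}

\begin{definition}
The {\em type} of a point of $\widetilde{R}$ is the sequence
$\epsilon\in\{0,1,-1\}^n$ in which $\epsilon_j=0$ if $v_{j-1},v_j$ are independent,
and otherwise $v_j=c_j^{\epsilon_j}v_{j-1}$. In the latter case the $j$-th side is
called {\em degenerate}. The number of degenerate sides is denoted $|\epsilon|$.
\end{definition}

The points of type $\epsilon$ form a locally closed $GL_2$-invariant subset
$\widetilde{R}_{\epsilon}$. It is the inverse image of a locally closed subset
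$M_{\epsilon}\subset M$. We give both their reduced structures.

For $m\geq 2$, let $\widetilde{P}_m$ be the space of {\em nondegenerate $m$-gons},
meaning sequences $(w_1,\ldots ,w_m)$ in $\cc^2$ such that $w_{a-1},w_a$ are
independent for every $a$ modulo $m$. Let $P_m\subset\widetilde{P}_m$ be the subset
where $(w_1,w_m)$ is the standard basis $(e_1,e_2)$. Then
$\widetilde{P}_m\cong GL_2\times P_m$, and $P_m$ is a nonempty open subset of
$\aaa^{2(m-2)}$.

\begin{proposition}
\label{strata}
Put $m:=n-|\epsilon|$. If $m\leq 1$ then $M_{\epsilon}$ is empty. If $m\geq 2$ then
$$
M_{\epsilon}\cong P_m\times\aaa^{|\epsilon|}.
$$
\end{proposition}
\begin{proof}
If $m=0$, the equation $v_0=c_kv_n$ gives
$c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}c_k=1$, which Condition \ref{Kgen} forbids.
If $m=1$ and the nondegenerate side is the $j$-th, then $v_{j-1}$ is proportional
to $v_0$ and $v_j$ is proportional to $v_n$. So $v_{j-1},v_j$ are dependent, a
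contradiction.

Suppose $m\geq 2$. Let $j_1<\cdots <j_m$ be the indices with $\epsilon_j=0$, and
put $w_a:=v_{j_a}$. The linear equations
$$
v_0=c_kv_n, \qquad v_j=c_j^{\epsilon_j}v_{j-1} \quad (\epsilon_j\neq 0)
$$
leave $w_1,\ldots ,w_m$ free, and express every $v_j$ as a constant nonzero
multiple of one of them. It is a multiple of $w_a$ if $j_a\leq j<j_{a+1}$, and of
$w_m$ if $j\geq j_m$ or $j<j_1$. In particular $v_{j_a-1}$ is a multiple of
$w_{a-1}$, with $a$ taken modulo $m$. The remaining conditions on the vectors,
that the sides $j_1,\ldots ,j_m$ be nondegenerate, therefore say exactly that
$(w_1,\ldots ,w_m)\in\widetilde{P}_m$.

Now apply Lemma \ref{side} to each side. If $\epsilon_j=0$, the matrix $A_j$ is
determined. If $\epsilon_j\neq 0$, let $w_a$ be the vector of which $v_{j-1}$ was
just expressed as a multiple, and use the basis $(v_{j-1},w_{a+1})$. Then $A_j$ is
given by a free parameter $s_j\in\aaa^1$. These formulas are regular in both
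directions, so we have an isomorphism
$$
\widetilde{R}_{\epsilon}\cong\widetilde{P}_m\times\aaa^{|\epsilon|}
\cong GL_2\times P_m\times\aaa^{|\epsilon|}.
$$
The $s_j$ are $GL_2$-invariant, since the group moves the bases along with the
matrices. Thus $GL_2$ acts on the right hand side by translation of the first
factor, and taking the quotient gives the result.
\end{proof}

\section{Reduction to $M'$}
\label{sec-red}

Let $M':=M_{(0,\ldots ,0)}\cong P_n$ be the open subset where no side is
degenerate.

\begin{corollary}
\label{reduction}
The variety $M$ is irreducible, and $\dualdel M\sim\dualdel M'$.
\end{corollary}
\begin{proof}
By Proposition \ref{strata}, a nonempty stratum $M_{\epsilon}$ has dimension
$2(k-3)-|\epsilon|$. By Proposition \ref{smooth} it follows that $M'$ is dense, so
$M$ is irreducible.

For each $r$, the points with at most $r$ degenerate sides form an open subset of
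$M$. Inside it, a stratum with $|\epsilon|=r$ is closed, being defined by the
equations $v_j=c_j^{\epsilon_j}v_{j-1}$ for $\epsilon_j\neq 0$. Delete the nonempty
strata other than $M'$ one at a time, in order of decreasing $|\epsilon|$. Each is
closed in the open set from which it is deleted, and each is the product of
$\aaa^1$ with the smooth irreducible variety $P_m\times\aaa^{|\epsilon|-1}$. So
Lemma \ref{removal} applies at every step.
\end{proof}

\section{A compactification of $M'$}
\label{sec-compact}

Put $d:=n-2=k-3$. If $d=0$ then $M'$ is a point, and $\dualdel M'$ is the empty
sphere $S^{-1}$. Assume now that $d\geq 1$.

\begin{proposition}
\label{sphere}
The variety $M'\cong P_n$ has a good compactification $(\pp^1)^d\times\pp^d$ whose
dual complex is the join of two copies of the boundary of a $d$-simplex. In
particular, $\dualdel M'\sim S^{2d-1}$.
\end{proposition}
\begin{proof}
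For a point of $P_n$, let $z_j\in\pp^1$ be the line spanned by $w_j$. The lines
$z_1=[e_1]$ and $z_n=[e_2]$ are fixed and distinct. The others give a point of
$$
Q:=\{(z_2,\ldots ,z_{n-1})\in(\pp^1)^d \; : \; z_{j-1}\neq z_j
\mbox{ for } 2\leq j\leq n\}.
$$
Put $\delta_j:=\det(w_{j-1},w_j)\in\Gm$ for $2\leq j\leq n-1$. Starting from
$w_1=e_1$, we recover the vectors successively from the $z_j$ and $\delta_j$ by
$$
w_j=\frac{\delta_j}{\det(w_{j-1},u)}\, u,
$$
where $u$ is any nonzero vector in the line $z_j$. Hence
$P_n\cong Q\times\Gm^d$.

The complement of $Q$ in $(\pp^1)^d$ is the union of the $d+1$ divisors
$H_j:=\{z_{j-1}=z_j\}$, for $2\leq j\leq n$. No point lies on all of them, because
$z_1\neq z_n$. Given a point which is not on $H_i$, choose an affine coordinate on
$\pp^1$ in which $z_1,\ldots ,z_n$ are all finite at that point. The $d$
differences $z_j-z_{j-1}$ with $j\neq i$ are then local coordinates, since one
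recovers the $z_j$ from them by working inwards from the two fixed ends. So the
$H_j$ have simple normal crossings. Any $r\leq d$ of them meet in a copy of
$(\pp^1)^{d-r}$, which is nonempty and connected. Their dual complex is therefore
the boundary $\partial\Delta^d$ of a $d$-simplex.

The complement of $\Gm^d$ in $\pp^d$ consists of the $d+1$ coordinate hyperplanes,
whose dual complex is also $\partial\Delta^d$. As in \eqref{join}, the product has
dual complex
$$
\partial\Delta^d\ast\partial\Delta^d\cong S^{d-1}\ast S^{d-1}\cong S^{2d-1}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{reduction} and Proposition \ref{sphere} give
$\dualdel M\sim\dualdel M'\sim S^{2(k-3)-1}$.
\end{proof}

\begin{remark}
For $k=4$, Proposition \ref{strata} writes $M$ as the union of the torus
$P_3\cong\Gm^2$ and six affine lines. This matches the classical picture of a
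cubic surface minus a triangle, obtained by blowing up two points on each
coordinate line of $\pp^2$ and removing the strict transforms of the three lines.
\end{remark}

\end{document}
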